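# Orbits of algebraic supergroups without quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bovdi and Zubkov proved that the orbits of an algebraic group superscheme acting on a superscheme of finite type are locally closed. They also proved that closedness is detected by the even part, and that $\operatorname{sdim}Gx=\operatorname{sdim}G-\operatorname{sdim}G_x$. We give a short proof of all three statements from textbook algebraic geometry. It does not use the existence of quotients $G/H$, Harish-Chandra pairs, or the corresponding theorem for group schemes.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic different from $2$. Let a group superscheme $G$ act on a superscheme $X$, both of finite type over $k$. Neither is assumed affine or smooth. Fix $x\in X(k)$. Let $a\colon G\to X$, $g\mapsto gx$, be the orbit map, and let $H=G_x=a^{-1}(x)$ be the stabilizer.

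As in [BZ, §5], the *orbit* $Gx$ is the fppf sheafification of $S\mapsto G(S)/H(S)$, viewed inside $X$. Explicitly, a point $y\in X(S)$ belongs to $(Gx)(S)$ if and only if $y_{S'}\in G(S')x$ for some faithfully flat, finitely presented $S$-superalgebra $S'$. This subfunctor of $X$ is visibly $G$-stable.

We write $X_{ev}$ for the largest purely even closed super-subscheme of $X$, and $X_{res}$ for $X_{ev}$ regarded as a scheme. The super-dimension $\operatorname{sdim}$ is recalled in §4.

**Theorem.**

* **(a)** The orbit $Gx$ is a locally closed super-subscheme of $X$, and $G\to Gx$ is faithfully flat.
* **(b)** $Gx$ is closed in $X$ if and only if $G_{ev}x$ is closed in $X_{ev}$, if and only if $G_{res}x$ is closed in $X_{res}$.
* **(c)** Orbits of minimal even dimension are closed. The closure of every orbit contains a closed orbit.
* **(d)** $\operatorname{sdim}Gx=\operatorname{sdim}G-\operatorname{sdim}G_x$.

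### Previous work

The theorem is due to Bovdi and Zubkov [BZ, Theorem 9.5, Corollaries 9.6 and 9.7]. They state the existence of closed orbits for smooth $G_{res}$. Theirs is the only proof in this generality that I know.

Their proof starts from the theorem of Masuoka and Zubkov that $G/H$ is a superscheme of finite type and $G\to G/H$ is faithfully flat [MZ3, Theorem 14.1]. That theorem rests on the equivalence with Harish-Chandra pairs, on the structure of non-affine algebraic groups, and on quotients of ordinary group schemes. Bovdi and Zubkov then show that the monomorphism $G/H\to X$ is an immersion. For (b) and (d) they return to the explicit charts of $G/H$, and for (d) they also use Schmitt's theory of oddly regular superalgebras.

For affine $G$ there are other constructions of $G/H$. See [MZ1] and [MT], as well as [FKT] over $\mathbb C$, which uses orbits in super Grassmannians, and [CS] in positive characteristic, which uses Frobenius kernels. For ordinary non-smooth group schemes, too, the usual proof of (a) first constructs the quotient [M, Chapter 7].

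### What is new

The contribution is the proof. We construct the orbit directly inside $X$, so the quotient theorem and everything behind it drop out. The starting point is that $a$ becomes flat after base change by itself, because $G\times_XG\cong G\times H$. One short lemma deduces that $a$ is generically flat over its schematic image, even though that image may be non-reduced. Translation then gives (a), and (b) and (c) follow at once. The odd part of (d) follows from three elementary inequalities. The proof is the same in all characteristics, and §5 extends (a) and (b) to fields that are not algebraically closed.

Two of the ideas are classical. Spreading a generic property by translation is the standard method for smooth groups [DG, II, §5], and it is also used in [BZ]. The second half of the proof of our lemma is the known argument for descending flatness along an injective ring map, given freeness modulo a nilpotent ideal; compare [St].

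## 2. Conventions and tools

Superalgebras are supercommutative $k$-superalgebras. Modules and ideals are $\mathbb Z/2$-graded, and a free module is one with a homogeneous basis. A finitely generated superalgebra is Noetherian. Its nilradical is nilpotent and contains all odd elements.

We use the formal properties of flatness, whose proofs are the same as in the even case. Flatness is local and stable under base change. A ring map is faithfully flat if and only if it is flat and surjective on spectra, and it is then injective. A short exact sequence whose last term is flat stays exact after tensoring.

Apart from Nakayama's lemma and the Nullstellensatz, the proof of the theorem uses two results, both about ordinary rings and schemes.

**Generic freeness** [E, Theorem 14.4]. Let $R$ be a Noetherian domain, $C$ a finitely generated commutative $R$-algebra, and $M$ a finitely generated $C$-module. Then $M_f$ is free over $R_f$ for some nonzero $f\in R$.

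**Fibre dimension** ([H, Exercise II.3.22], applied to irreducible components). Let $Y\to Z$ be a surjective morphism of nonempty $k$-schemes of finite type. If all fibres over closed points have dimension $d$, then $\dim Y=\dim Z+d$.

The second result is needed only for (d).

## 3. Orbits are locally closed

**Lemma.** Let $A\subseteq B$ be nonzero finitely generated superalgebras. Suppose that $B\otimes_AB$ is flat over $B$, acting on the first factor. Then $B_f$ is a nonzero free $A_f$-module for some $f\in A_0$.

*Proof.* Let $N$ be the nilradical of $A$. Then $A/N$ is a nonzero reduced Noetherian commutative ring, so it becomes a domain after inverting a suitable element. Both homogeneous components of $B/NB$ are finite modules over the finitely generated commutative $A/N$-algebra $(B/NB)_0$. Generic freeness, applied to these two components, gives a non-nilpotent $f\in A_0$ such that $(B/NB)_f$ is free over $(A/N)_f$. Replace $A,B,N$ by $A_f,B_f,N_f$. The hypotheses are preserved.

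Lift a homogeneous basis of $B/NB$ to $B$. This gives a free $A$-module $F$ and a map $\varphi\colon F\to B$ that is bijective modulo $N$. Since $N$ is nilpotent, $\varphi$ is surjective. Consider the exact sequence of $B$-modules
$$0\longrightarrow K\longrightarrow B\otimes_AF\xrightarrow{\ 1\otimes\varphi\ }B\otimes_AB\longrightarrow0 .$$
Its last term is flat, so it stays exact modulo $NB$. But $1\otimes\varphi$ is bijective modulo $NB$. Hence $K=NK$, and so $K=0$.

Finally, $F\to B\otimes_AF$ is injective, because $F$ is free and $A\subseteq B$. This map sends $\ker\varphi$ into $K=0$. Thus $\varphi$ is an isomorphism. ∎

### Proof of (a)

Call an open super-subscheme $U\subseteq X$ *good* if $a^{-1}(U)\to U$ factors as a faithfully flat morphism onto a closed super-subscheme $Z_U\subseteq U$.

**Step 1. Some good open set has nonempty preimage in $G$.**

The morphism
$$G\times H\longrightarrow G\times_XG,\qquad(g,h)\mapsto(g,gh),$$
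is an isomorphism, with inverse $(g,g')\mapsto(g,g^{-1}g')$. Since $H$ is flat over the field $k$, the first projection $G\times_XG\to G$ is flat.

Choose an affine neighbourhood $\operatorname{Spec}R$ of $x$. Cover its preimage in $G$ by finitely many affine open sets $V_i=\operatorname{Spec}B_i$. Put $B=\prod_iB_i$, and let $A$ be the image of $R\to B$. Each $\operatorname{Spec}(B_i\otimes_RB_j)=V_i\times_XV_j$ is open in $G\times_XG$, and hence is flat over $V_i$. Therefore
$$B\otimes_AB=B\otimes_RB=\prod_{i,j}B_i\otimes_RB_j$$
is flat over $B$.

Take $f$ as in the Lemma, lift it to $R_0$, and put $U=\operatorname{Spec}R_f$. The open sets $\operatorname{Spec}(B_i)_f$ cover $a^{-1}(U)$, and their disjoint union is $\operatorname{Spec}B_f$. By the Lemma, $\operatorname{Spec}B_f$ is nonempty and faithfully flat over the closed super-subscheme $\operatorname{Spec}A_f$ of $U$. So $U$ is good and $a^{-1}(U)\neq\emptyset$.

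**Step 2. Translate and glue.**

Since $a$ is equivariant, $gU$ is good for every $g\in G(k)$. Put $\Omega=\bigcup_{g\in G(k)}gU$. The open set $a^{-1}(\Omega)$ is nonempty and $G(k)$-stable. It therefore contains every closed point of $G$, so it equals $G$.

A faithfully flat morphism is injective on functions. Hence the ideal of $Z_{gU}$ is the restriction to $gU$ of the single sheaf
$$\mathcal J=\ker(\mathcal O_X\to a_*\mathcal O_G).$$
So the $Z_{gU}$ glue to a closed super-subscheme $Z\subseteq\Omega$, and $a$ factors through a faithfully flat morphism $G\to Z$. This morphism is finitely presented, because $G$ and $Z$ are of finite type over $k$.

**Step 3. $Z=Gx$.**

Let $y\in Z(S)$. Then $G\times_Z\operatorname{Spec}S\to\operatorname{Spec}S$ is faithfully flat and finitely presented. Let $\operatorname{Spec}S'$ be the disjoint union of a finite affine open cover of its source. Then $S'$ is faithfully flat and finitely presented over $S$, and $y_{S'}\in G(S')x$.

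Conversely, let $y\in X(S)$, and suppose that $y_{S'}\in G(S')x\subseteq Z(S')$ with $S\to S'$ faithfully flat. Since $\operatorname{Spec}S'\to\operatorname{Spec}S$ is surjective, $y$ factors through $\Omega$. The ideal of $S$ generated by the pullback of $\mathcal J|_\Omega$ vanishes in $S'$, so it is zero. Thus $y\in Z(S)$. ∎

### Proof of (b)

A locally closed super-subscheme is closed exactly when its underlying set is closed. By (a), the underlying set of an orbit is the image of the orbit map. The orbit maps $G\to X$, $G_{ev}\to X_{ev}$ and $G_{res}\to X_{res}$ are the same map of topological spaces. ∎

### Proof of (c)

The fibres of $G\to Gx$ over $k$-points are nonempty and of finite type, so they have $k$-points. Hence $G(k)x=(Gx)(k)$, and this set is dense in $Gx$. The same holds for every orbit.

Suppose that $Gx$ is not closed. Its boundary $\overline{Gx}\smallsetminus Gx$ is a nonempty, closed, $G(k)$-stable set of dimension less than $\dim Gx$. Choose a $k$-point $y$ in the boundary. The boundary contains $G(k)y$, and hence the underlying set of $Gy$. So $\dim Gy<\dim Gx$. This proves the first assertion, and the second follows by induction on dimension. ∎

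## 4. The dimension formula

We recall the definition from [MZ2] and [BZ, §§2, 7]. A nonzero finitely generated superalgebra $C$ has *Krull super-dimension* $d\,|\,n$, where $d=\dim C_0$ and $n$ is the largest number of odd elements $y_1,\dots,y_n$ such that
$$\dim C_0/\operatorname{Ann}_{C_0}(y_1\cdots y_n)=d .$$
For a superscheme $Y$ of finite type, $\operatorname{sdim}Y$ is the lexicographic maximum of these pairs over a cover by nonempty affine open sets.

### Reduction to local rings

For a Noetherian local superalgebra $C$, let $\nu(C)$ be the largest $n\ge0$ such that some product of $n$ odd elements is nonzero. Suppose that the automorphisms of $Y$ act transitively on $Y(k)$. We claim that
$$\operatorname{sdim}Y=\dim Y\,\big|\,\nu(\mathcal O_{Y,y})\qquad\text{for every }y\in Y(k).$$

Indeed, $n=\nu(\mathcal O_{Y,y})$ does not depend on $y$. Let $\operatorname{Spec}C\subseteq Y$ be a nonempty affine open set. A product of $n+1$ odd elements of $C$ is zero in the local ring at every closed point, so it is zero. Now fix finitely many $C_0$-generators of $C_1$ and consider their $n$-fold products $p$. In the local ring at each closed point, one of these products is nonzero. So the finitely many closed sets $\operatorname{Spec}(C_0/\operatorname{Ann}_{C_0}p)$ cover $\operatorname{Spec}C_0$, and one of them has dimension $\dim C_0$. This proves the claim.

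The claim applies to $G$, $H$ and $Z=Gx$. The fibres of $G\to Z$ over closed points are the cosets $gH$ with $g\in G(k)$. By the fibre dimension theorem, $\dim G=\dim Z+\dim H$. This is the even part of (d).

Now put $A=\mathcal O_{Z,x}$ and $B=\mathcal O_{G,e}$, and let $\mathfrak m$ be the maximal ideal of $A$. Then $A\to B$ is flat by (a), and $B/\mathfrak mB=\mathcal O_{H,e}$. It remains to prove that
$$\nu(B)=\nu(A)+\nu(B/\mathfrak mB).\tag{$*$}$$

### Three inequalities

Let $\varepsilon$ be an odd variable. The *odd tangent space* $T_yY$ is the fibre of $Y(k[\varepsilon])\to Y(k)$ over $y$. If $C=\mathcal O_{Y,y}$ has maximal ideal $\mathfrak n$, then $T_yY$ is the dual of $C_1/\mathfrak n_0C_1$. Put $t=\dim T_eG$ and $s=\dim T_eH$.

**(i) $\nu(B)\le t$.**

By Nakayama's lemma, $B_1$ is generated over $B_0$ by $t$ elements. They anticommute and have square zero. So every product of $t+1$ odd elements vanishes.

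**(ii) $\nu(A)+\nu(B/\mathfrak mB)\le\nu(B)$.**

Choose a nonzero product $p$ of $\nu(A)$ odd elements of $A$. Choose a product $q\notin\mathfrak mB$ of $\nu(B/\mathfrak mB)$ odd elements of $B$. By flatness,
$$\operatorname{Ann}_B(p)=\operatorname{Ann}_A(p)B\subseteq\mathfrak mB .$$
Hence $pq\ne0$.

**(iii) $\nu(A)\ge t-s$ and $\nu(B/\mathfrak mB)\ge s$.**

By the definition of $H$, the kernel of $da\colon T_eG\to T_xZ$ is $T_eH$. So $da$ has rank $r=t-s$. Choose $v_1,\dots,v_r\in T_eG$ and $y_1,\dots,y_r\in A_1$ with $\langle da(v_i),y_j\rangle=\delta_{ij}$.

The action of $v_i\in G(k[\varepsilon])$ is a morphism $\operatorname{Spec}k[\varepsilon]\times Z\to Z$ that is the identity modulo $\varepsilon$. On local rings at $x$ it has the form $f\mapsto f+\varepsilon D_if$, where $D_i$ is an odd derivation of $A$. Evaluation at $x$ gives
$$(D_iy_j)(x)=\langle da(v_i),y_j\rangle=\delta_{ij}.$$
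So the matrix $(D_iy_j)$ is invertible over the commutative local ring $A_0$. After replacing the $D_i$ by suitable $A_0$-linear combinations, we have $D_iy_j=\delta_{ij}$. The Leibniz rule now gives
$$D_r\cdots D_1(y_1\cdots y_r)=1 .$$
Thus $y_1\cdots y_r\neq0$, and $\nu(A)\ge t-s$.

Apply this inequality to $H$ acting on itself by left translation. The orbit of $e$ is $H$ and the stabilizer is trivial, so $\nu(\mathcal O_{H,e})\ge s$.

### Conclusion

Combining (iii), (ii) and (i), we get
$$t=(t-s)+s\le\nu(A)+\nu(B/\mathfrak mB)\le\nu(B)\le t .$$
Equality holds throughout. This proves $(*)$, and with it (d). ∎

## 5. Two remarks

**Arbitrary ground fields.** Parts (a) and (b) hold over any field $k$ of characteristic different from $2$, for $x\in X(k)$.

To see this, note that over an affine open set $\operatorname{Spec}R$ the sheaf $\mathcal J$ corresponds to $\ker(R\to\prod_iB_i)$, in the notation of Step 1. So $\mathcal J$ is quasi-coherent and its formation commutes with field extension. Let $W\subseteq X$ be the closed super-subscheme that it defines. By Steps 1 and 2, the morphism $G_{\bar k}\to W_{\bar k}$ is flat and has open image. The projection $W_{\bar k}\to W$ is faithfully flat and open, as for any extension of the ground field. Hence $G\to W$ is flat and has open image. Let $Z$ be this open super-subscheme of $W$. Step 3 and the proof of (b) now apply unchanged.

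**Quotients.** Part (a) shows that $G/H$ is a superscheme whenever $H$ is a stabilizer. We do not reprove the existence of $G/H$ for an arbitrary closed subgroup, or the description of its associated graded superscheme in [BZ, Proposition 6.2]. The theorem needs neither. If one grants the existence of $G/H$, then (d) applied to $X=G/H$ recovers the formula $\operatorname{sdim}G/H=\operatorname{sdim}G-\operatorname{sdim}H$ of [BZ, Theorem 8.1].
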